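\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[$k$-universal forms over Dedekind domains]{On $k$-universal integral quadratic forms over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
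\subjclass[2020]{11E12, 11E08, 11E81, 13F05, 11R11}
\keywords{universal quadratic forms, local-global principle, Dedekind domains, class groups, quadratic fields}

\begin{abstract}
Let $R$ be a Dedekind domain whose field of fractions $F$ has characteristic different from $2$. For every $k\ge2$ we decide when $k$-universality of integral quadratic lattices over $R$ satisfies the local-global principle, and we find all ranks in which it fails.

If $F$ has an anisotropic ternary form, these ranks are the integers $n$ with $2k\le n\le k+\lambda(R)$. The invariant $\lambda(R)$ is $0$ or $2$ for the integers of a number field, which recovers a theorem of He, Hu and Xu. In general it can be any even number, or infinite. We make the criterion explicit for real and $p$-adic affine curves.

Over global fields we determine all counterexamples with $k\ge 2$ and their exact number. A $2$-universal quaternary lattice exists if and only if a pairing on the unramified quadratic extensions is symmetric, and it is then unique. For a quadratic field this means that the discriminant has at most two negative prime discriminant factors.
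\end{abstract}
\maketitle

\section{Introduction}

Universal quadratic forms over $\Z$, definite and indefinite, were investigated by Ramanujan, Dickson and Ross. Mordell and Ko began the study of forms which represent all forms in $k$ variables. In the indefinite case the basic question is whether such a property can be read off from the completions. Over $\Z$ it can, but over other rings the class group interferes. Following \cite{HHX}, we call a lattice \emph{$k$-LNG} if it is $k$-universal locally but not globally (Definition \ref{def}).

Xu and Zhang \cite{XZ} showed that a number field has a ternary form which is universal locally but not globally exactly when its class number is even. He, Hu and Xu \cite[Theorem 1.1]{HHX} then treated $k\ge2$. They proved that there are no $k$-LNG lattices over a number field for $k\ge3$, that $2$-LNG lattices exist exactly when the class number is even, and that these form finitely many classes. Related work on $n$-ADC lattices and on hermitian lattices can be found in \cite{He} and \cite{HL}. Over a general Dedekind domain, Hu, Liu and Tian \cite[Corollary 3.7]{HLT} gave sufficient conditions for the local-global principle for representations by an isotropic lattice of rank at least $3$. It holds if the lattice is locally universal and the class group is $2$-divisible. It also holds in codimension at least $3$ if the field of fractions has cohomological $2$-dimension at most $2$.

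We give a necessary and sufficient condition, with no hypothesis on the class group or on the residue fields. Throughout, $R$ is a Dedekind domain which is not a field, and its field of fractions $F$ has characteristic different from $2$. A \emph{quadratic character} is a surjective homomorphism $\chi:\Pic(R)\to\{\pm1\}$, and $P_\chi$ is the set of primes $\p$ with $\chi(\p)=-1$. An integral lattice $N$ is \emph{$\chi$-anisotropic} if the quadratic form on $N/\p N$ has no non-trivial zero for any $\p\in P_\chi$. Put
\[
\lambda(R)=\sup\{\operatorname{rank}N:\ N\text{ is $\chi$-anisotropic for some quadratic character }\chi\},
\]
with $\lambda(R)=0$ if $\Pic(R)=\Pic(R)^2$. Let $u(F)$ be the supremum of the dimensions of anisotropic quadratic spaces over $F$. Since $F$ has a discrete valuation, $u(F)\ge2$.

\begin{thm}\label{main}
Let $k\ge1$ and $n\ge3$.

(1) Suppose $u(F)>2$. There is an isotropic $k$-LNG lattice of rank $n$ over $R$ if and only if
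\[
2k\le n\le k+\lambda(R).
\]
For each such $n>2k$ there are infinitely many classes of them. In particular, for $k\ge2$, the local-global principle for $k$-universality holds over $R$ if and only if $k>\lambda(R)$.

(2) Suppose $u(F)=2$. There is an isotropic $k$-LNG lattice of rank $n$ over $R$ if and only if $n=k+1$ and $\Pic(R)\ne\Pic(R)^2$.
\end{thm}

For $k\ge2$, a locally $k$-universal lattice is automatically isotropic of rank at least $3$, so the theorem covers all lattices. For $k=1$ isotropy cannot be omitted, because there are anisotropic $1$-LNG lattices over principal ideal domains \cite[Theorem 4.2]{HLT}. The failure in (2) does occur (Example \ref{exc}). For classic integral lattices we obtain only a necessary condition (Remark \ref{classic}).

For the integers of a number field, $\lambda(R)$ is $2$ or $0$ according as the class number is even or odd. This accounts for the threshold $k\ge3$ in \cite{HHX}. Other rings have other thresholds.

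\begin{thm}\label{rings}
Let $k\ge2$.

(1) Suppose that all residue fields of $R$ are finite. There is a $k$-LNG lattice if and only if $k=2$ and the norm $\Pic(R_E)\to\Pic(R)$ is not surjective for some quadratic extension $E/F$. Here $R_E$ is the integral closure of $R$ in $E$.

(2) Let $R$ be the coordinate ring of a smooth geometrically integral affine curve $U$ over $\mathbb R$. There is a $k$-LNG lattice if and only if $U(\mathbb R)$ has a compact connected component.

(3) Let $X$ be a smooth projective geometrically integral curve over a $p$-adic field, and let $R$ be the coordinate ring of a non-empty affine open subset $U$. There is a $k$-LNG lattice if and only if $k\le4$ and there is a quaternion division algebra over $F$ whose class lies in $\Br(X)$ and vanishes at all points of $X\setminus U$.

(4) For every even $m>0$ there is a Dedekind domain over which $k$-LNG lattices exist precisely for $k\le m$.
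\end{thm}

Over global fields we replace the finiteness statement of \cite{HHX} by a classification. Let $F$ be a global field, let $S$ be a finite non-empty set of places containing the archimedean ones, and let $R$ be the ring of $S$-integers. Let $\cD\subseteq F^\times/F^{\times2}$ consist of those $d$ for which $F(\sqrt d)/F$ is unramified outside $S$ and splits completely at $S$. Write $\chi_d$ for its Artin character. By class field theory, $d\mapsto\chi_d$ identifies $\cD$ with the dual of $\Pic(R)/\Pic(R)^2$. For $d\in\cD$ we have $dR=\fa_d^2$ for a fractional ideal $\fa_d$, and we obtain a bimultiplicative pairing
\[
\ell:\cD\times\cD\to\{\pm1\},\qquad \ell(d,d')=\chi_d(\fa_{d'}).
\]

\begin{thm}\label{global}
Let $R$ be a ring of $S$-integers as above, and put $2^r=[\Pic(R):\Pic(R)^2]$.

(1) If $\ell$ is symmetric, there is exactly one class of $2$-universal quaternary lattices, and there are exactly $2^r-1$ classes of $2$-LNG lattices.

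(2) If $\ell$ is not symmetric, there is no $2$-universal quaternary lattice, and there are exactly $2^r$ classes of $2$-LNG lattices.

The minimal rank of a $2$-universal lattice is $4$ in case (1) and $5$ in case (2).
\end{thm}

Theorem \ref{exceptions} lists the binary lattices missed by each $2$-LNG lattice, and Theorem \ref{quadratic} decides between the two cases for all quadratic fields. The description of the exceptions is akin to the selectivity theorems of Chevalley \cite{Ch} and Chinburg--Friedman \cite{CF} for orders in quaternion algebras. Pairings of the type of $\ell$ are known from the study of cup products and arithmetic linking numbers \cite{CS,CK}.

\medskip

Our general reference is \cite{OM}. A prime of $R$ is a maximal ideal $\p$, and it is dyadic if $2\in\p$. We write $R_\p$ and $F_\p$ for the completions, $\kappa_\p$ for the residue field, and $\pi\in R$ for a uniformizer at the prime under discussion. Quadratic spaces $(V,Q)$ are non-degenerate, and
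\[
b(x,y)=Q(x+y)-Q(x)-Q(y),\qquad \tau_v(x)=x-\frac{b(x,v)}{Q(v)}\,v .
\]
The space $V$ with the form $aQ$ is denoted by $aV$. Diagonal spaces and lattices are written $[a_1,\dots,a_n]$ and $\langle a_1,\dots,a_n\rangle$. The hyperbolic plane is $\HH$, and $H$ is the free binary lattice with the form $xy$. The spinor norm $\theta$ is the homomorphism on the full orthogonal group with $\theta(\tau_v)=Q(v)$, and $O'(V)$ is its kernel on the special orthogonal group.

Lattices span non-degenerate spaces and need not be free. A lattice $L$ is \emph{integral} if $Q(L)\subseteq R$, \emph{maximal} if it is maximal among the integral lattices on $FL$, and \emph{isotropic} if $FL$ is. The same terms are used over $R_\p$. We put $C=\Pic(R)/\Pic(R)^2$ and write $\operatorname{st}(P)\in C$ for the image of the Steinitz class of a projective module $P$.

\begin{defn}\label{def}
(1) A space is \emph{$k$-universal} if it represents every space of dimension $k$. An integral lattice over $R$ or $R_\p$ is \emph{$k$-universal} if it represents every integral lattice of rank $k$ over that ring.

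(2) An integral $R$-lattice $M$ is \emph{locally $k$-universal} if $FM$ and all $M_\p$ are $k$-universal. It is \emph{$k$-LNG} if it is locally $k$-universal but not $k$-universal.
\end{defn}

Forms with sufficiently close coefficients over $F_\p$ or $R_\p$ are isometric. Hence $k$-universality passes to the completions, both for spaces and for lattices. Over a number field, the Hasse--Minkowski theorem allows us to replace the condition on $FM$ by conditions at the archimedean places, so our definition agrees with that of \cite{HHX}.

Section \ref{s2} contains the results on spaces which bound the rank of an LNG lattice from below. In Section \ref{s3} the obstruction to a representation is expressed in the group $C$, and in Section \ref{s4} it is computed for hyperbolic lattices. Theorems \ref{main}, \ref{rings} and \ref{global} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7} respectively.

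\section{On $k$-universal spaces of small dimension}\label{s2}

A space $W$ over $F$ is \emph{even at $\p$} if every non-zero vector of $W_\p$ has a non-zero value of even order. It is \emph{$\chi$-even} if it is even at all $\p\in P_\chi$.

\begin{lem}\label{even}
Let $\chi$ be a quadratic character.

(1) The set $P_\chi$ contains infinitely many non-dyadic primes.

(2) A space $W$ carries a $\chi$-anisotropic lattice if and only if it is $\chi$-even.
\end{lem}

\begin{proof}
(1) Every ideal class contains an ideal prime to any given finite set of primes. Hence $P_\chi$ is infinite. Only finitely many primes are dyadic.

(2) If $N/\p N$ is anisotropic, all primitive vectors of $N_\p$ have unit values, so $FN$ is even at $\p$.

Conversely, let $W$ be $\chi$-even and let $\p\in P_\chi$. The vectors of $W_\p$ with integral value form an $R_\p$-module. Indeed, suppose $Q(x),Q(y)\in R_\p$ and $b(x,y)\notin R_\p$. Then $x,y$ are independent, and the polynomial $b(x,y)^{-1}Q(tx+y)\in R_\p[t]$ reduces to $t$. By Hensel's lemma it has a root, which is impossible as $W_\p$ is anisotropic.

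Now take a maximal lattice $N$ on $W$. If $x\in N$ and $Q(x)\in\p$, then $Q(x)\in\p^2$. Hence $N+\p^{-1}x$ is integral, and $x\in\p N$ by maximality.
\end{proof}

Subspaces of $\chi$-even spaces are $\chi$-even. So a positive integer $c$ satisfies $c\le\lambda(R)$ if and only if there is a $\chi$-even space of dimension $c$ for some $\chi$.

We use Springer's theorem on complete fields \cite[Chapter VI, \S1]{Lam} in the following form. If $\p$ is non-dyadic and $U_1,U_2$ are diagonal with unit entries, then the dimension of the anisotropic part of $U_1\perp\pi U_2$ over $F_\p$ is the sum of those of the reductions of $U_1$ and $U_2$.

\begin{lem}\label{utwo}
If $u(F)=2$, then every space of dimension $k+1$ is $k$-universal, every non-dyadic residue field is quadratically closed, and $\lambda(R)\le1$.
\end{lem}

\begin{proof}
Every space of dimension at least $2$ represents all of $F^\times$, and the first claim follows by induction on $k$. If $\p$ is non-dyadic and $a\in R\setminus\p$, the isotropy of $[1,-a,\pi]$ shows that $a$ is a square in $\kappa_\p$. So binary forms over $\kappa_\p$ are isotropic, and $\lambda(R)\le1$ by Lemma \ref{even}(1).
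\end{proof}

\begin{prop}\label{small}
Let $V$ be a $k$-universal space of dimension $n$ over $F$. Then $n>k$. If $n<2k$ and $n\le k+\lambda(R)$, then $n=k+1$ and $u(F)=2$.
\end{prop}

\begin{proof}
There are spaces of dimension $k$ with different determinants, so $c=n-k\ge1$. Suppose $c<k$ and $c\le\lambda(R)$. Choose a $\chi$-even space $W$ of dimension $c$, and diagonalize $V$ and $W$. By Lemma \ref{even}(1), there is a non-dyadic $\p\in P_\chi$ at which all the diagonal entries are units. The reduction of $W$ is then anisotropic.

For $\varepsilon\in R\setminus\p$, let $A_\varepsilon=[\varepsilon,1,\dots,1]$ have dimension $k-c\ge1$. Since $V$ represents $A_\varepsilon\perp(-\pi)W$, the anisotropic part of
\[
V\perp(-A_\varepsilon)\perp\pi W
\]
has dimension at most $c$. By Springer's theorem the reduction of $V\perp(-A_\varepsilon)$ is hyperbolic. Its determinant is therefore independent of $\varepsilon$, so every element of $\kappa_\p$ is a square. This forces $c=1$.

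Now $k\ge2$. For $a,a'\in F^\times$, the space $V$ represents the $k$-dimensional spaces $[a,a',1,\dots,1]$ and $[1,aa',1,\dots,1]$. Their complements are lines of the same determinant, so $[a,a']\cong[1,aa']$ by Witt cancellation. Thus every $[a,a',-1]$ is isotropic, and $u(F)=2$.
\end{proof}

We also record a standard fact about maximal lattices, with a proof valid for all residue fields.

\begin{lem}\label{max}
A maximal $R_\p$-lattice $L$ on $\HH^m$ (resp. $\HH^m\perp[1]$) is isometric to $H^m$ (resp. $H^m\perp\langle1\rangle$).
\end{lem}

\begin{proof}
This is clear for $m=0$. Otherwise take a primitive isotropic $e\in L$. There is $y\in L$ with $b(e,y)=1$, since otherwise $L+R_\p\pi^{-1}e$ would be integral. The vectors $e$ and $y-Q(y)e$ span a copy of $H$. It splits $L$, and its complement is maximal. Now use induction.
\end{proof}

\section{On the genus of a locally universal lattice}\label{s3}

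In this section $M$ is an integral lattice on an isotropic space $V$ of dimension at least $3$, and each $M_\p$ represents all units of $R_\p$. We need strong approximation in the following form; see \cite[Theorem 3.2 and the proof of Corollary 3.7]{HLT}.

\begin{thm}\label{SA}
If $L,L'$ are lattices on $V$ with $L'_\p\in O'(V_\p)L_\p$ for all $\p$, then $L\cong L'$.
\end{thm}

Let $\nu_\p:O(V_\p)\to\Z/2\Z$ be the parity of $\ord_\p\theta$. Let $\cG$ be the group of families $\sigma=(\sigma_\p)\in\prod_\p O(V_\p)$ such that $\sigma_\p M_\p=M_\p$ and $\nu_\p(\sigma_\p)=0$ for almost all $\p$. It contains $O(V)$, and the orbit $\cG M$ is the genus of $M$. The homomorphism
\[
\delta:\cG\to C,\qquad \delta(\sigma)=\prod_\p\p^{\nu_\p(\sigma_\p)},
\]
is trivial on $O(V)$. It is surjective because each $V_\p$ represents $\pi$.

For a sublattice $N\subseteq M$, set
\[
X_\p=\{\sigma\in O(V_\p):\ N_\p\subseteq\sigma M_\p\}.
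\]
We call $\p$ \emph{rigid} for $N\subseteq M$ if $\nu_\p$ vanishes on $X_\p$. Let $C(M/N)$ be the subgroup of $C$ generated by the primes which are not rigid. Part (1) of the next proposition is essentially \cite[Corollary 3.7(1)]{HLT}, and part (2) is the relative spinor norm argument of \cite{HSX} in the present setting.

\begin{prop}\label{genus}
Let $\sigma,\sigma'\in\cG$.

(1) If $\delta(\sigma)=\delta(\sigma')$, then $\sigma M\cong\sigma'M$.

(2) The lattice $\sigma M$ represents $N$ if and only if $\delta(\sigma)\in C(M/N)$.
\end{prop}

\begin{proof}
(1) After replacing $M$ by $\sigma'M$, we may assume $\sigma'=1$. There is $a\in F^\times$ with $\ord_\p a\equiv\nu_\p(\sigma_\p)\pmod 2$ for all $\p$. Choose $v\in V$ with $Q(v)=a$. Each $\theta(\tau_v\sigma_\p)$ is then the class of a unit $\varepsilon$. Take $x,y\in M_\p$ with $Q(x)=\varepsilon$ and $Q(y)=1$. The symmetries $\tau_x,\tau_y$ preserve $M_\p$, and one of $\tau_v\sigma_\p\tau_x$ and $\tau_v\sigma_\p\tau_x\tau_y$ lies in $O'(V_\p)$. So $\tau_v\sigma M\cong M$ by Theorem \ref{SA}.

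(2) If $\sigma M$ represents $N$, Witt's theorem gives $\rho\in O(V)$ with $N\subseteq\rho\sigma M$. Then $\rho\sigma_\p\in X_\p$ for all $\p$, so $\delta(\sigma)=\delta(\rho\sigma)\in C(M/N)$. Conversely, each element of $C(M/N)$ equals $\delta(\sigma')$ for some $\sigma'$ with $\sigma'_\p\in X_\p$ for all $\p$ and $\sigma'_\p=1$ for almost all $\p$. Then $N\subseteq\sigma'M$, and (1) applies.
\end{proof}

\begin{lem}\label{rigid}
Let $W$ be the orthogonal complement of $FN$ in $V$.

(1) If $\p$ is rigid, then $W$ is even at $\p$.

(2) Suppose that $W$ is even at $\p$ and that
\begin{equation}\label{ext}
\begin{gathered}
\text{every representation $N_\p\to M_\p$ is the restriction}\\
\text{of some $\gamma\in O(V_\p)$ with $\nu_\p(\gamma)=0$.}
\end{gathered}
\end{equation}
Then $\p$ is rigid.

(3) Condition \eqref{ext} holds if $\p$ is non-dyadic and $N_\p$ has an orthogonal basis with unit values.
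\end{lem}

\begin{proof}
(1) Every symmetry in a vector of $W_\p$ lies in $X_\p$, so all non-zero values of $W_\p$ have even order. In particular $W_\p$ is anisotropic.

(2) Given $\sigma\in X_\p$, apply \eqref{ext} to the restriction of $\sigma^{-1}$. Then $\sigma\gamma$ fixes $N_\p$ pointwise, so it is a product of symmetries in vectors of $W_\p$. Hence $\nu_\p(\sigma)=0$.

(3) Let $x$ be the first basis vector and $y$ its image. As $Q(x-y)+Q(x+y)=4Q(x)$, one of the two terms is a unit. Accordingly $\tau_{x-y}$ or $\tau_y\tau_{x+y}$ maps $x$ to $y$, preserves $M_\p$, and has $\nu_\p=0$. So we may assume $x=y$, and continue in the orthogonal complement of $x$.
\end{proof}

\section{On representations by hyperbolic lattices}\label{s4}

For a projective module $P$ of rank $k$, let $H(P)=P\oplus P^*$ with $Q(x,\varphi)=\varphi(x)$.

Let $N=\fc_1x_1\oplus\dots\oplus\fc_kx_k$ be an integral lattice. Define a bilinear form $\beta:N\times N\to R$ by
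\begin{equation}\label{beta}
\beta(x_i,x_j)=\begin{cases}b(x_i,x_j)&\text{if }i<j,\\ Q(x_i)&\text{if }i=j,\\0&\text{if }i>j.\end{cases}
\end{equation}
Then $\beta(x,x)=Q(x)$, so
\[
\iota:N\to H(N),\qquad \iota(x)=(x,\beta(x,\cdot)),
\]
is a representation. The orthogonal complement of its image in $FH(N)$ is isometric to $-FN$. The same construction works over $F$ and over $R_\p$. Hence \emph{$H(P)\perp K$ is locally $k$-universal for every integral lattice $K$}, possibly zero.

We need two facts about spinor norms. First, a unipotent isometry $\gamma$ has spinor norm $1$, because it is the square of an isometry: in characteristic $0$ take $\exp(\frac12\log\gamma)$, and otherwise $\gamma$ has odd order. Second, for $g\in GL(F_\p P)$, the isometry $h(g)=g\oplus(g^*)^{-1}$ has spinor norm $\det g$. Indeed, transvections give unipotent isometries, while $\operatorname{diag}(a,1,\dots,1)$ gives a product of the symmetries in $e-f$ and $e-af$, where $e,f$ is the first hyperbolic pair.

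Identify $P$ with a submodule of $FN$, and choose $g_\p$ with $g_\p N_\p=P_\p$, equal to $1$ for almost all $\p$. With $\sigma_\p=h(g_\p)\perp1$ we obtain
\begin{equation}\label{steinitz}
H(P)\perp K=\sigma\bigl(H(N)\perp K\bigr),\qquad\delta(\sigma)=\operatorname{st}(P)\operatorname{st}(N).
\end{equation}

\begin{prop}\label{hyprigid}
Let $N$ be an integral lattice, and let $K$ be a lattice, possibly zero, with $Q(K)\subseteq2R$. Assume that $M=H(N)\perp K$ has rank at least $3$. If $N/\p N$ is anisotropic and $(-FN)\perp FK$ is even at $\p$, then $\p$ is rigid for $\iota(N)\subseteq M$.
\end{prop}

\begin{proof}
It suffices to check \eqref{ext}. If $\p$ is non-dyadic, Lemma \ref{rigid}(3) applies. Let $\p$ be dyadic, and write a representation $j:N_\p\to M_\p$ as
\[
j(x)=(gx,\varphi x,\psi x)\in N_\p\oplus N_\p^*\oplus K_\p .
\]
If $gx\in\p N_\p$, then $Q(x)=(\varphi x)(gx)+Q(\psi x)\equiv0\pmod\p$, whence $x\in\p N_\p$. So $g\in GL(N_\p)$. Since $\nu_\p(h(g))=0$, we may assume $g=1$.

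Let $V=FM$ and let $Y$ be the totally isotropic subspace $F_\p N_\p^*$. For $y\in Y$ we have $b(jx,y)=y(x)=b(\iota x,y)$. Therefore $\iota x+y\mapsto jx+y$ is an isometry of $F_\p H(N)$ into $V_\p$. Extend it to $\gamma\in O(V_\p)$. As $\gamma$ fixes $Y$ pointwise, it acts trivially on $V_\p/Y^\perp$ and induces an isometry of $Y^\perp/Y\cong F_\p K$. Multiplying $\gamma$ on the right by an element of $O(F_\p K)$, we make this isometry trivial while keeping $\gamma\iota=j$. Now $\gamma$ is unipotent, so $\nu_\p(\gamma)=0$.
\end{proof}

\begin{thm}\label{hyp}
Let $P$ be a projective module and $N$ an integral lattice, both of rank $k\ge2$. Then $H(P)$ represents $N$ if and only if $\chi(\operatorname{st}P)=\chi(\operatorname{st}N)$ for every quadratic character $\chi$ for which $N$ is $\chi$-anisotropic.
\end{thm}

\begin{proof}
A subgroup of $C$ is the intersection of the kernels of the characters vanishing on it. By Proposition \ref{genus} and \eqref{steinitz}, it therefore suffices to show that $\p$ is rigid for $\iota(N)\subseteq H(N)$ if and only if $N/\p N$ is anisotropic. One direction is Proposition \ref{hyprigid} with $K=0$.

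Suppose that $N_\p$ has a basis $x_1,\dots,x_k$ with $Q(x_1)\equiv0\pmod\p$. Define $\beta'$ and $\iota'$ from this basis as in \eqref{beta}. Then $\beta'(x,x_1)\equiv0\pmod\p$ for all $x\in N_\p$. Hence
\[
\iota'(N_\p)\subseteq h(g)H(N_\p),\qquad g=\operatorname{diag}(\pi^{-1},1,\dots,1).
\]
Since $\beta-\beta'$ is alternating, $\gamma(x,\varphi)=(x,\varphi+(\beta-\beta')(x,\cdot))$ is a unipotent isometry, and $\gamma\iota'=\iota$. So $\gamma h(g)\in X_\p$ and $\nu_\p(\gamma h(g))=1$.
\end{proof}

\section{Existence of $k$-LNG lattices}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Necessity}. Let $M$ be an isotropic $k$-LNG lattice of rank $n\ge3$, and let $N$ be an integral lattice of rank $k$ which it does not represent. Each $M_\p$ represents all units, so Section \ref{s3} applies. Embed $FN$ in $V=FM$. Then $N_\p\subseteq M_\p$ for almost all $\p$. At each remaining prime, local universality and Witt's theorem give $\sigma_\p\in O(V_\p)$ with $N_\p\subseteq\sigma_\p M_\p$. Thus $N$ lies in a lattice $L$ of the genus of $M$.

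By Proposition \ref{genus}(2), $C(L/N)\ne C$. Choose a quadratic character $\chi$ which is trivial on $C(L/N)$. All primes in $P_\chi$ are rigid, so the complement of $FN$ in $V$ is $\chi$-even by Lemma \ref{rigid}(1). Hence
\[
1\le n-k\le\lambda(R).
\]
If $u(F)>2$, then $n\ge2k$ by Proposition \ref{small}. If $u(F)=2$, then $n=k+1$ by Lemma \ref{utwo}, and $C\ne1$ because $\chi$ exists.

\medskip

\underline{Sufficiency in (1)}. Let $2k\le n\le k+\lambda(R)$. Choose a $\chi$-even space $W=W_1\perp W_2$ with $\dim W_1=k$ and $\dim W_2=n-2k$. By Lemma \ref{even}, there is a $\chi$-anisotropic lattice $N$ on $-W_1$. Let $K$ be a lattice on $W_2$ with $Q(K)\subseteq2R$, and put $M=H(N)\perp K$. By Proposition \ref{hyprigid}, $\chi$ is trivial on $C(M/\iota(N))$.

Take $P$ of rank $k$ with $\chi(\operatorname{st}P)\ne\chi(\operatorname{st}N)$. By \eqref{steinitz} and Proposition \ref{genus}(2), the locally $k$-universal lattice $H(P)\perp K$ does not represent $N$. If $n>2k$, we may replace $K$ by the submodule $\p^mK$ for a fixed prime $\p$ and any $m\ge0$. The resulting $k$-LNG lattices have distinct volumes.

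\medskip

\underline{Sufficiency in (2)}. Here $n=k+1$ and $k\ge2$. Consider
\[
\begin{cases}
N=H^{k/2}\ \subseteq\ M=H^{k/2}\perp\langle1\rangle&\text{if $k$ is even},\\
N=H^{(k-1)/2}\perp\langle1\rangle\ \subseteq\ M=H^{(k-1)/2}\perp H&\text{if $k$ is odd}.
\end{cases}
\]
By Lemma \ref{utwo}, $V=FM$ is $k$-universal. So each integral $R_\p$-lattice of rank $k$ embeds in a maximal lattice on $V_\p$, which is isometric to $M_\p$ by Lemma \ref{max}. Thus $M$ is locally $k$-universal. The complement of $FN$ is $[\pm1]$, which is even at all primes. We verify \eqref{ext} at every $\p$.

We claim that any two hyperbolic pairs $e,f$ and $e',f'$ in an integral $R_\p$-lattice $L$ are related by an isometry of $L$ with $\nu_\p=0$. If $v,v'\in L$ are isotropic and $b(v,v')$ is a unit, then $\tau_{v-v'}$ is such an isometry and maps $v$ to $v'$. Suppose $b(e,e')$ is not a unit. One of $f$, $f'$, $f+f'$, say $y$, pairs to a unit with both $e$ and $e'$. So does the isotropic vector $y-Q(y)b(y,e)^{-1}e$. In all cases we can therefore move $e$ to $e'$, and may assume $e=e'$. Then $f'=f+w-Q(w)e$ with $w\in L$ orthogonal to $e$ and $f$. The Eichler transformation
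\[
x\mapsto x+b(x,e)w-b(x,w)e-Q(w)b(x,e)e
\]
is a unipotent isometry of $L$ which fixes $e$ and maps $f$ to $f'$. This proves the claim.

Applying the claim in successive orthogonal complements, we may assume that a given representation $N_\p\to M_\p$ is the identity on the hyperbolic summands of $N_\p$. This proves \eqref{ext} for even $k$. For odd $k$, the vectors of value $1$ in the last copy of $H$ are the $ae+a^{-1}f$ with $a\in R_\p^\times$, and the isometries $h(a)$ permute them transitively. So \eqref{ext} holds again.

By Lemma \ref{rigid}(2), $C(M/N)=1$. If $C\ne1$, choose $\sigma$ with $\delta(\sigma)\ne1$. Then $\sigma M$ does not represent $N$, so it is $k$-LNG.
\end{proof}

\begin{rem}
The one remaining isotropic case is $k=1$, $n=2$. As over number fields \cite{XZ}, such an LNG lattice exists if and only if $\Pic(R)\ne1$. Indeed, let $M$ be locally universal on $\HH$, and let $L\cong H$ be a maximal lattice containing $M_\p$. Vectors of values $1$ and $\pi$ have independent images in $L/\p L$, so $M_\p=L$. Hence $M\cong H(\fa)$ for an ideal $\fa$. This lattice represents $1$ only if $\fa$ is principal, and it is $1$-universal if $\Pic(R)=1$.
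\end{rem}

\begin{rem}\label{classic}
The necessity argument also applies to classic $k$-LNG lattices, defined by allowing only integral lattices with $b(L,L)\subseteq2R$. In that setting no dyadic prime is rigid, because the symmetry in a vector of value $\pi$ preserves the lattice. So $\chi$ factors through $\Pic(R[\frac12])$, and an isotropic classic $k$-LNG lattice of rank $n\ge3$ satisfies $n\le k+\lambda(R[\frac12])$.
\end{rem}

The second part of Theorem \ref{main} cannot be absorbed into the first.

\begin{ex}\label{exc}
There is a Dedekind domain $R$ with $u(F)=2$ and $\Pic(R)\cong\Z/2\Z$. It has $\lambda(R)=1$, and it has $k$-LNG lattices for all $k$.
\end{ex}

\begin{proof}
Call an inclusion $R\subseteq R'$ of Dedekind $\Q$-algebras \emph{good} if $\p R'$ is maximal for every prime $\p$ of $R$, and $\Pic(R)\to\Pic(R')$ is bijective. In the union of a chain of good inclusions, every non-zero principal ideal is a product of maximal ideals. So the union is Dedekind. It is good over each member of the chain, since $\Pic$ commutes with direct limits. We show that any anisotropic ternary space $V$ over $F$ becomes isotropic after a good extension. Starting from $\mathbb R[x,y]/(x^2+y^2-1)$, whose class group has order $2$, transfinite iteration then gives the required ring.

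Each $V_\p$ is similar to a form $q_\p=x^2+ay^2+a'z^2$, where $a$ is a unit and either $a'$ is a unit, or $\ord_\p a'=1$ and $-a$ is not a square. In both cases $q_\p$ is irreducible modulo $\p$. Choose a lattice $N$ on $V$ and a fractional ideal $\fc$ such that the form on each $N_\p$ is $q_\p$ times a generator of $\fc_\p$. Put
\[
B=\operatorname{Sym}(N^*)/(\fc^{-1}Q).
\]
This is a noetherian domain in which each $\p B$ is prime, and $V$ is isotropic over its field of fractions. The ring $B\otimes F$ is the homogeneous coordinate ring of a conic without rational points. The Picard group of this conic is generated by the hyperplane class, so $B\otimes F$ is factorial, with unit group $F^\times$. By Nagata's theorem on class groups of localizations \cite[\S7]{Fo}, the ring $(R\setminus\p)^{-1}B$ is factorial for each $\p$, and $B$ is normal with class group $\Pic(R)$.

We finish with Claborn's construction \cite{Cl}. In the Krull domain $B[X_1,X_2,\dots]$, invert all elements $f+gX_j$, where $f,g$ are non-zero, do not involve $X_j$, and lie in no common prime of height one. These are prime elements, so the class group is unchanged. Every prime of height at least two contains one of them, and no prime generated by some $\p$ does. The localization is therefore a Dedekind domain which is good over $R$.
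\end{proof}

\section{On the invariant $\lambda(R)$}\label{s6}

\begin{lem}\label{two}
The following are equivalent:

(a) $\lambda(R)\ge2$;

(b) there are a quadratic character $\chi$ and a quadratic extension $E/F$ in which all primes of $P_\chi$ have residue degree $2$;

(c) the norm $\Pic(R_E)\to\Pic(R)$ is not surjective for some quadratic extension $E/F$.
\end{lem}

\begin{proof}
A binary $\chi$-even space, scaled by one of its non-zero values, remains $\chi$-even and becomes the norm form of a quadratic extension $E$. This norm form is even at $\p$ exactly when $\p$ has residue degree $2$ in $E$. So (a) and (b) are equivalent. The image of the norm is generated by $\Pic(R)^2$ and the primes of residue degree $1$, so (b) and (c) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
If $\lambda(R)=0$, both parts of Theorem \ref{main} show that there is no $k$-LNG lattice. If $\lambda(R)\ge2$, or if some non-dyadic residue field is not quadratically closed, then $u(F)>2$ by Lemma \ref{utwo}, and $k$-LNG lattices exist exactly for $k\le\lambda(R)$.

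(1) If $\lambda(R)>0$, there is a non-dyadic prime, so $u(F)>2$. Ternary forms over finite fields are isotropic, so $\lambda(R)\le2$. Now apply Lemma \ref{two}.

(2) Suppose that $\Gamma$ is a compact component of $U(\mathbb R)$. A rational function changes sign an even number of times on the circle $\Gamma$. Hence there is a quadratic character with $P_\chi=\Gamma$. Every $\langle1,\dots,1\rangle$ is $\chi$-anisotropic, so $\lambda(R)=\infty$. In general $C\cong(\Z/2\Z)^t$, where $t$ is the number of compact components \cite[\S1]{CTS}. So $\lambda(R)=0$ if there is none.

(3) Residue fields are $p$-adic fields, so $u(F)>2$ and $\lambda(R)\le4$. Lichtenbaum's duality theorem \cite{Li} states that evaluation at closed points identifies $\Br(X)$ with the group of continuous homomorphisms $\Pic(X)\to\Q/\Z$. Homomorphisms of order $2$ are automatically continuous. Thus quadratic characters $\chi$ of $\Pic(R)$ correspond to classes $\alpha\in\Br(X)$ of order $2$ vanishing on $X\setminus U$, and $P_\chi=\{x:\alpha(x)\ne0\}$.

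Suppose that such a class is represented by a quaternion algebra $A$. For $x\in P_\chi$, the algebra $A\otimes F_x$ is extended from the quaternion division algebra over the residue field. So the norm form of $A$ is $\chi$-even, and $\lambda(R)=4$.

Conversely, suppose $\lambda(R)\ge2$. Take $\chi$ and $E$ as in Lemma \ref{two}(b), let $\alpha$ correspond to $\chi$, and let $Y$ be the smooth projective curve with function field $E$. A quadratic extension of a $p$-adic field splits every Brauer class of order $2$. Hence $\alpha_Y$ vanishes at every closed point of $Y$. By Lichtenbaum's theorem for $Y$ over its field of constants, $\alpha_Y=0$. So $\alpha$ is split by $E$, and it is the class of a quaternion division algebra.

(4) Let $K$ be a field of characteristic different from $2$ which has a quadratic extension. Let $R$ be the coordinate ring of the complement of a closed point of degree $2$ in $\mathbb P^1_K$. Then $\Pic(R)\cong\Z/2\Z$, and $P_\chi$ consists of the points of odd degree. Anisotropic forms over $K$ stay anisotropic over extensions of odd degree \cite[Chapter VII, \S2]{Lam}, so $\lambda(R)\ge u(K)$. As $P_\chi$ contains rational points, equality holds. By Merkurjev's theorem \cite{Me}, every even $m>0$ is $u(K)$ for such a field $K$.
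\end{proof}

\section{Existence of $2$-universal quaternary lattices over global fields}\label{s7}

From now on $R$ is the ring of $S$-integers of a global field. Then $u(F)>2$ and $\lambda(R)\le2$, so all $2$-LNG lattices are quaternary by Theorem \ref{main}. For $1\ne d\in\cD$, let $N_d$ be the integral closure of $R$ in $F(\sqrt d)$ with its norm form. It is $\chi_d$-anisotropic, since $P_{\chi_d}$ is the set of inert primes. In particular $\lambda(R)=2$ when the class number is even. For a fractional ideal $\fb$, put
\[
M(\fb)=H(R\oplus\fb).
\]

For the integers of a number field, the genus in the next proposition was determined in \cite{HHX} by means of Jordan splittings. We give a short direct argument.

\begin{prop}\label{quaternary}
Every locally $2$-universal quaternary lattice $M$ is isometric to some $M(\fb)$.
\end{prop}

\begin{proof}
Write $FM=\HH\perp U$. For every $a\in F^\times$ the space $FM$ represents $aU$, so $U\perp(-aU)$ is isotropic. If $U$ were anisotropic at some place, this would fail for an $a$ which is not a norm from the corresponding local quadratic extension. Hence $U\cong\HH$.

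By Lemma \ref{max}, $M_\p$ lies in a lattice $L\cong H\perp H$. Suppose $M_\p\ne L$. Then the image of $M_\p$ in $L/\p L$ is orthogonal to some $v\ne0$. Let $N$ be the ring of integers of the unramified quadratic extension of $F_\p$ with its norm form, and let $N'$ be the same module with the form multiplied by $\pi$. Both lattices are maximal. So their copies in $M_\p$ are direct summands of $L$, and their images in $L/\p L$ are planes.

The image of $N$ is non-degenerate and anisotropic. Its orthogonal complement in the hyperbolic space $L/\p L$ is then anisotropic, so $Q(v)\ne0$. The form $Q$ vanishes on the image of $N'$, which is therefore its own orthogonal complement, so $Q(v)=0$. This contradiction shows that $M$ is in the genus of $H\perp H$. Now use Proposition \ref{genus}(1) and \eqref{steinitz}.
\end{proof}

\begin{thm}\label{exceptions}
A binary integral lattice $N$ is not represented by $M(\fb)$ if and only if $N$ is $\chi_d$-anisotropic for some $1\ne d\in\cD$ with $\chi_d(\fb)\ne\ell(d,d)$. Moreover, $M(\fb)$ represents $N_d$ if and only if $\chi_d(\fb)=\ell(d,d)$.
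\end{thm}

\begin{proof}
Suppose that $N=\fc_1x\oplus\fc_2y$ is $\chi_d$-anisotropic, and put $\Delta=b(x,y)^2-4Q(x)Q(y)$. Then $\Delta$ is a non-square at every prime inert in $F(\sqrt d)$. By Chebotarev's theorem $\Delta=dt^2$ with $t\in F^\times$. In particular $N$ determines $d$. The discriminant ideal of $N$ is
\[
\Delta(\fc_1\fc_2)^2=(t\,\fa_d\fc_1\fc_2)^2 .
\]
It is prime to $P_{\chi_d}$, because an anisotropic binary form over a finite field has non-zero discriminant. Hence $\chi_d(\fa_d\fc_1\fc_2)=1$, that is,
\[
\chi_d(\operatorname{st}N)=\ell(d,d).
\]
Both assertions now follow from Theorem \ref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The isometry class of $M(\fb)$ depends only on the class of $\fb$ in $C$, by Proposition \ref{genus}(1). It also determines this class, by the last assertion of Theorem \ref{exceptions}. So Proposition \ref{quaternary} gives exactly $2^r$ classes of locally $2$-universal quaternary lattices. By Theorem \ref{exceptions}, $M(\fb)$ is $2$-universal if and only if
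\[
\chi_d(\fb)=\ell(d,d)\qquad\text{for all }d\in\cD .
\]
As $\cD$ is dual to $C$, such a class $\fb\in C$ exists if and only if $d\mapsto\ell(d,d)$ is a homomorphism, and it is then unique. The identity
\[
\ell(dd',dd')=\ell(d,d)\,\ell(d',d')\,\ell(d,d')\,\ell(d',d)
\]
shows that this happens exactly when $\ell$ is symmetric. This proves (1) and (2).

A $2$-universal lattice has rank at least $4$. Indeed, the rank exceeds $2$, and rank $3$ would force $u(F)=2$ by the last paragraph of the proof of Proposition \ref{small}. Finally, $H\perp H\perp\langle1\rangle$ is locally $2$-universal of rank $5$, so it is $2$-universal by Theorem \ref{main}.
\end{proof}

Recall that the discriminant of a quadratic field is uniquely a product of pairwise coprime prime discriminants, each equal to $-4$, $\pm8$, or $(-1)^{(p-1)/2}p$ for an odd prime $p$.

\begin{thm}\label{quadratic}
Let $F$ be a quadratic field whose discriminant is the product $D_1\cdots D_t$ of prime discriminants. There is a $2$-universal quaternary lattice over $\cO_F$ if and only if at most two of the $D_i$ are negative.
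\end{thm}

\begin{proof}
For $I\subseteq\{1,\dots,t\}$, put $d_I=\prod_{i\in I}D_i$, and let $s(I)$ be the number of $i\in I$ with $D_i<0$. By genus theory (see \cite[\S6]{HHX}), $\cD$ consists of the classes of the $d_I$, where $d_I>0$ is required if $F$ is real. If $F$ is imaginary, we can make $d_I$ positive by passing to the complement of $I$. So in both cases $\cD$ consists of the classes of the $d_I$ with $s(I)$ even.

Let $\psi_i$ be the Artin character of $F(\sqrt{D_i})/F$, defined on all fractional ideals of $\cO_F$. Write $D_i\cO_F=\fa_i^2$, so that $\fa_i$ has norm $|D_i|$. For $i\ne j$, the value $\psi_i(\fa_j)$ is the Kronecker symbol $\bigl(\frac{D_i}{|D_j|}\bigr)$. By quadratic reciprocity, $\psi_i(\fa_j)\psi_j(\fa_i)=-1$ exactly when $i\ne j$ and $D_i,D_j<0$. For $s(I)$ and $s(J)$ even we obtain
\begin{align*}
\ell(d_I,d_J)\,\ell(d_J,d_I)&=\prod_{i\in I,\ j\in J}\psi_i(\fa_j)\psi_j(\fa_i)\\
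&=(-1)^{s(I)s(J)-s(I\cap J)}=(-1)^{s(I\cap J)}.
\end{align*}
If at most two $D_i$ are negative, $s(I\cap J)$ is always even. If $D_1,D_2,D_3<0$, it is odd for $I=\{1,2\}$ and $J=\{1,3\}$. Theorem \ref{global} completes the proof.
\end{proof}

\begin{ex}
(1) Over $\Q(\sqrt{-6})$, the form $xy+zw$ is itself $2$-LNG, and the other class in its genus is $2$-universal.

(2) Over $\Q(\sqrt{-21})$ and over $\Q(\sqrt{231})$, every lattice in the genus of $xy+zw$ is $2$-LNG, and the minimal rank of a $2$-universal lattice is $5$.
\end{ex}

\begin{proof}
(1) Here $\cD=\{1,2\}$, and $\fa_2$ is the dyadic prime. It is inert in $F(\sqrt2)=F(\sqrt{-3})$, so $\ell(2,2)=-1$. Apply Theorem \ref{exceptions}.

(2) The discriminants are $(-4)(-3)(-7)$ and $(-4)(-3)(-7)(-11)$. Apply Theorems \ref{quadratic} and \ref{global}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} M. Carlson and T. M. Schlank, \emph{The unramified inverse Galois problem and cohomology rings of totally imaginary number fields}, arXiv:1612.01766.

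\bibitem{Ch} C. Chevalley, \emph{L'arithm\'etique dans les alg\`ebres de matrices}, Hermann, Paris, 1936.

\bibitem{CF} T. Chinburg and E. Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. (2) \textbf{60} (1999), 33--44.

\bibitem{CK} H.-J. Chung, D. Kim, M. Kim, G. Pappas, J. Park and H. Yoo, \emph{Abelian arithmetic Chern--Simons theory and arithmetic linking numbers}, arXiv:1706.03336.

\bibitem{Cl} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and C. Scheiderer, \emph{Zero-cycles and cohomology on real algebraic varieties}, Topology \textbf{35} (1996), 533--559.

\bibitem{Fo} R. M. Fossum, \emph{The divisor class group of a Krull domain}, Springer, 1973.

\bibitem{He} Z. He, \emph{On $n$-ADC integral quadratic lattices over algebraic number fields}, arXiv:2306.00334.

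\bibitem{HHX} Z. He, Y. Hu and F. Xu, \emph{On indefinite $k$-universal integral quadratic forms over number fields}, Math. Z. \textbf{304} (2023); arXiv:2201.10730.

\bibitem{HSX} J. S. Hsia, Y. Y. Shao and F. Xu, \emph{Representations of indefinite quadratic forms}, J. Reine Angew. Math. \textbf{494} (1998), 129--140.

\bibitem{HLT} Y. Hu, J. Liu and Y. Tian, \emph{Strong approximation and Hasse principle for integral quadratic forms over affine curves}, arXiv:2312.08849.

\bibitem{HL} Y. Hu and A. Lourdeaux, \emph{Representations and $n$-universality of hermitian lattices over local and number fields}, arXiv:2610.38831.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem{Me} A. S. Merkurjev, \emph{Simple algebras and quadratic forms}, Math. USSR-Izv. \textbf{38} (1992), 215--221.

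\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{XZ} F. Xu and Y. Zhang, \emph{On indefinite and potentially universal quadratic forms over number fields}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2004.02090.

\end{thebibliography}

\end{document}
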